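# Eigenvalue estimation at bounded depth: Optimal cost and instance-optimal super-resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum eigenvalue estimation is commonly reduced to spectral estimation from noisy Fourier samples, with the cutoff frequency playing the role of circuit depth. Existing analyses give upper bounds once the depth is large compared with the inverse spectral gap. We study what is possible at a prescribed depth, both for Fourier samples and for arbitrary quantum circuits.

For the ground-state energy with gap $\Delta$, overlap $p$ and precision $\epsilon$, we find the exact exponent of the number of repetitions at every depth of order $\Delta^{-1}\log(\Delta/(p\epsilon))$. For fixed $p$, circuits reach the shot-noise exponent at depth $(0.2077\ldots)\Delta^{-1}\log(\Delta/\epsilon)$, while Fourier samples need the constant $2/\pi$. Below the first threshold, Fourier samples are quadratically more expensive.

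The upper bound for circuits comes from one adaptive algorithm that uses a single ancilla and assumes nothing about the spectrum. Up to logarithmic factors in cost and a factor $1+o(1)$ in depth, it is optimal on each individual spectrum among all quantum algorithms. It resolves $r$ arbitrarily close eigenvalues at depth $n$ with $\tilde\Theta((n\epsilon)^{-2r})$ repetitions, where Fourier samples need $\Omega((n\epsilon)^{-(4r-2)})$.

## 1 Introduction

Let $U=e^{iH}$ be a unitary and $\psi$ a unit vector. Their *spectral measure* is the probability measure $\mu$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with
$$g_t:=\langle\psi,U^t\psi\rangle=\int e^{itx}\,d\mu(x).$$
We call any finitely supported probability measure on $\mathbb T$ a *spectrum*.

Ding, Epperly, Lin and Zhang [DELZ24] proved that ESPRIT locates the dominant atoms of $\mu$ within $\tilde O(n^{-3/2})$, given one noisy sample of each of $g_0,\dots,g_{n-1}$. They assume that these atoms are isolated, that the remaining weight is small, and that $n$ is large compared with the inverse gap. In their motivating application $n$ is the depth of a quantum circuit, and they suggest further study of depths far below $1/\epsilon$. A quantum computer can also do more than sample $g_t$, so we consider two models.

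**A. Fourier samples.** An algorithm of depth $n$ and cost $N$ adaptively chooses $N$ integers $0\le t\le n$. For each it receives $g_t$ plus an independent standard complex Gaussian.

**B. Quantum circuits.** An algorithm of depth $n$ and cost $N$ runs a sequence of circuits, each chosen from the earlier outcomes. A circuit receives one or more copies of $\psi$ and any ancillas. It applies arbitrary known unitaries and at most $n$ gates controlled-$U$ or controlled-$U^{-1}$, and then measures everything. At most $N$ copies are used in total. The bounds $n,N$ must hold in every dimension.

Let $\mathcal G(p,\Delta)$ be the set of spectra on $[0,\pi]$ whose lowest atom $E_\mu$ has weight at least $p$ and whose other atoms lie in $[E_\mu+\Delta,\pi]$. The other atoms may be arbitrarily many and may carry almost all the weight.

> **Ground-state energy problem.** Given that $\mu\in\mathcal G(p,\Delta)$, estimate $E_\mu$ within $\epsilon$ with probability $2/3$.

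> **Question.** What is the least cost of this and other eigenvalue problems at a given depth? Can Fourier samples achieve it?

**Notation.** Put $z=e^{ix}$ and $\mathcal P_n=\operatorname{span}\{1,z,\dots,z^n\}$. We write $\|q\|_\mu$ for the $L^2(\mu)$ norm and $\|q\|$ for the $L^2$ norm under the uniform probability measure. Thus $\sup|q|\le\sqrt{n+1}\,\|q\|$ on $\mathcal P_n$. For a signed measure, $\|\sigma\|$ is the total variation. Logarithms are natural, $\operatorname{sinc}x=\sin x/x$, and tildes hide polylogarithmic factors.

### 1.1 The algorithm and square-root error scaling

The quadratic form $\|q\|_\mu^2$ on $\mathcal P_n$ is given by the Toeplitz matrix that ESPRIT diagonalizes. With $\tilde O(\eta^{-2})$ Fourier samples one learns this form within $\eta(n+1)\|q\|^2$. We learn its *square root* to the corresponding accuracy, in the distance
$$d_n(\mu,\nu)=\sup_{0\ne q\in\mathcal P_n}\frac{\big|\,\|q\|_\mu-\|q\|_\nu\big|}{\sqrt{n+1}\,\|q\|}.$$
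This is quadratically stronger for polynomials that nearly vanish on the spectrum.

Given $\delta\in(0,1]$ and an integer $k\ge1$, let $K$ be the largest power of two with $(k+1)(K-1)\le\delta n$. Put $\chi=K^{-1}\sum_{t<K}z^t$. Then
$$n/K\le 4k/\delta,\qquad |\chi|\le\chi(0)=1,\qquad |\chi(x)|\le\tfrac12\ \text{ for }2\pi/K\le|x|\le\pi. \tag{1.1}$$
Set $M=(k+1)K$, $n'=n+K-1$ and $L=\lceil300k/\delta\rceil$. For $0\le j<M$, put $x_j=2\pi j/M$, $\chi_j=\chi(\cdot-x_j)$, and
$$\|s\|_{j,\mu}=\|\chi_j^ks\|_\mu/\sqrt{n'+1}\qquad(s\in\mathcal P_{n'}).$$
Let $V_j\subset\mathcal P_{n'}$ be the orthogonal complement of the polynomials vanishing to order $L$ at $x_j$. It has dimension at most $L$.

**Algorithm 1** (tolerance $\gamma$). Start with any spectrum $\nu$, repeat the following $k$ times, and output $\hat\mu=\nu$.

1. For each $j$, find an orthonormal basis $(s_a)$ of $V_j$ that diagonalizes $\|\cdot\|_{j,\nu}^2$.
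2. Estimate $\|s\|_{j,\mu}$ within $\gamma$ for $s=s_a$ and $s=(s_a+i^ls_b)/\sqrt2$, where $a<b$ and $0\le l\le3$.
3. Replace $\nu$ by any spectrum that matches all these estimates within $\gamma$.

By the Carathéodory–Toeplitz theorem, step 3 is a semidefinite feasibility problem.

**Theorem 1.1 (Square-root error scaling).** *Let $n\ge1$, $\delta\in(0,1]$ and $\eta\in(0,\frac12]$. For suitable $k,\gamma$, Algorithm 1 has depth at most $(1+\delta)n$ and cost $O(\delta^{-4}\eta^{-2}\log^8\frac{n}{\delta\eta})$. Each circuit uses one copy of $\psi$ and one reusable ancilla qubit. For every spectrum $\mu$, with probability at least $0.99$,*
$$d_n(\mu,\hat\mu)\le\eta.$$

Given a promise on $\mu$, our estimator selects any $\nu$ that satisfies the promise and has $d_n(\nu,\hat\mu)\le\eta$. It returns the answer for $\nu$.

### 1.2 Contribution

For $\rho>0$, define $\Phi_\rho(y)=y$ when $0\le y\le\pi\rho/2$. For larger $y$, define
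$$\Phi_\rho(y)=\frac{\pi y}{\varphi+\sin\varphi},\qquad\text{where }\varphi\in(0,\pi)\text{ solves }\ \frac{1-\cos\varphi}{\varphi+\sin\varphi}=\frac\rho y.$$

**Theorem 1.2 (Optimal cost, informal version of Theorem 3.1).** *Let $\ell=\log\frac{\Delta}{p\epsilon}$ and $n\Delta=\Theta(\ell)$. Up to $o(\ell)$, the least costs of the ground-state energy problem at depth $n$ satisfy*
$$\log N_{\rm circuit}=\max\Big\{\Phi_{n\Delta}\big(\log\tfrac1p\big)+2\log\tfrac\Delta\epsilon,\ \ \Phi_{n\Delta}(\ell)\Big\},\qquad \log N_{\rm Fourier}=2\,\Phi_{n\Delta}(\ell).$$

For fixed $p$ and $n=\tau\Delta^{-1}\log(\Delta/\epsilon)$, the exponents of $\Delta/\epsilon$ are $\max\{2,\Phi_\tau(1)\}$ and $2\Phi_\tau(1)$:

| Depth | Quantum circuits | Fourier samples |
|---|---|---|
| $\tau\ge2/\pi$ | $2$ | $2$ |
| $\tau=0.2077\ldots$ | $2$ | $4$ |
| $\tau\to0$ | $\sim\pi/(8\tau)$ | $\sim\pi/(4\tau)$ |

In particular, polynomial cost requires depth $\Omega(\Delta^{-1}\log(\Delta/\epsilon))$, and every positive constant in front is enough.

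**Theorem 1.3 (Instance optimality, informal version of Theorem 6.1).** *Consider the ground-state energy problem, with or without a gap, or any estimation problem on spectra with a bounded number of atoms. At depth $(1+o(1))n$ and cost $\tilde O(N)$, our estimator matches, at every spectrum, the two-point lower bound for all quantum algorithms of depth $n$ and cost $N$.*

**Theorem 1.4 (Close eigenvalues).** *Fix $r$, and let $n\ge8r$ and $\epsilon\le1/n$. Suppose $\mu$ has at most $r$ atoms, each of weight at least $1/(2r)$, with no separation assumed. At depth $n$, estimating its support within Hausdorff distance $\epsilon$ costs $\tilde\Theta((n\epsilon)^{-2r})$ with circuits. It costs $\Omega((n\epsilon)^{-(4r-2)})$ with Fourier samples. The hidden logarithms are in $n$ and $1/\epsilon$.*

These results concern samples and queries. We have not optimized the logarithmic factors, and we do not bound the classical time needed to select $\nu$ under a general promise.

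### 1.3 Related work

Wang, Stilck França, Zhang, Zhu and Johnson [WFZ+23] estimate the ground-state energy at depth $\Delta^{-1}\operatorname{poly}(\ell)$ with $\tilde O(\Delta^2/(p\epsilon)^2)$ Hadamard tests. See also [DL23], and [DLL+24] for several eigenvalues. The closest upper bound is [WFRJ23], which has depth $\tilde O(\ell/\Delta)$ and cost $\tilde O(\Delta^2/(p\epsilon^2))$. These two costs are the case $n\Delta\ge2\ell/\pi$ of Theorem 1.2. When depth is unrestricted, the total query complexity is treated in [SdW26, JW26]. We know of no earlier determination of the cost as a function of depth in the range of Theorem 1.2, and no earlier instance-optimality result against all bounded-depth circuits.

For Fourier data, optimal rates are known for separated atoms [DELZ24, FLL25] and for clusters [BGY21, HL26]. The exponent $4r-2$ is familiar from mixture estimation [HK18], and we include it only for comparison.

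Measurements that null the signal were shown to overcome the Rayleigh limit in optics by Tsang, Nair and Lu [TNL16], and in frequency sensing by [GRR19]. Fisher-information counterparts of the exponent $2r$ appear in [ZJ19, Tsa19]. Adaptive polynomial signals for phase estimation are used in [JLD26]. Measuring in an estimated eigenbasis is the main idea of adaptive tomography [MRD+13, CHL+23]. The two-point benchmark follows [CL15].

### 1.4 Technical overview

**Local tomography.** A coarse phase measurement reduces the Toeplitz form to blocks of polylogarithmic dimension. Algorithm 1 performs adaptive tomography on all blocks at once.

**One-sided filters.** A filter for the lowest eigenvalue may be large below the spectrum, at the price of amplifying noise. The function $\Phi$ comes from the resulting extremal problem for band-limited functions. For circuits, we write the final filter as a telescoping sum, as in multilevel Monte Carlo [Gil08]. Each increment is a product of two polynomials that vanish at the ground energy, so the square-root accuracy of Theorem 1.1 applies to both factors.

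**Bures comparison.** Every lower bound for circuits uses
$$b_n(\mu,\nu)^2=\frac1{n+1}\max_{(q_j)}\sum_j\big(\|q_j\|_\mu-\|q_j\|_\nu\big)^2,$$
where the maximum is over orthonormal bases of $\mathcal P_n$. For spectra, $b_n$ is the Bures distance between the normalized Toeplitz matrices. We show that it limits every circuit of slightly smaller depth, including circuits that entangle many copies of $\psi$.

### 1.5 Organization

Section 2 proves Theorem 1.1. Section 3 proves Theorem 1.2, using the extremal lemma of Section 4 and the comparison theorem of Section 5. Section 6 proves Theorems 1.3 and 1.4. Appendix A states the standard facts we use, and Appendix B contains a deferred reduction.

## 2 Proof of the square-root error scaling

For $f\in\mathcal P_{M-1}$ we have $\sum_j|f(x-x_j)|^2=M\|f\|^2$ for all $x$. Hence
$$\sum_j|\chi_j|^2=k+1,\qquad\sum_j|\chi_j|^{2k+2}=c_0\ge1, \tag{2.1}$$
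where $c_0$ does not depend on $x$.

**Step 1: The circuit.** Let one unit vector $s^{(j)}\in\mathcal P_{n'}$ be given for each $j$. Choose $o\in\{0,\dots,k\}$ uniformly and run $K$-point phase estimation on $e^{-ix_o}U$. Its measurement operators are $\chi_j(H)$ for $j\equiv o\pmod{k+1}$. On outcome $j$, apply the test of Fact A.2 for the polynomial $\chi_j^{k-1}s^{(j)}/\sqrt{n'+1}$.

The depth is $n+(k+1)(K-1)\le(1+\delta)n$. Outcome $j$ followed by success has probability $\|s^{(j)}\|_{j,\mu}^2/(k+1)$. By Fact A.3, $O(k\gamma^{-2}\log(ML))$ repetitions estimate all $M$ norms within $\gamma$. The algorithm needs at most $2kL^2$ such batches. With a suitable constant, all estimates are accurate with probability $0.99$. Assume this from now on. In particular, $\mu$ is always feasible in step 3.

**Step 2: Localization.** Let $s\perp V_j$ be a unit vector. By Taylor's theorem, Bernstein's inequality and (1.1), for $|x-x_j|\le2\pi/K$,
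$$\frac{|s(x)|}{\sqrt{n'+1}}\le\frac{(16\pi k/\delta)^L}{L!}\le2^{-k}.$$
Elsewhere $|\chi_j|^k\le2^{-k}$. Thus $\|s\|_{j,\nu}\le2^{-k}$ for every spectrum $\nu$.

**Step 3: One round.** Fix $j$. Suppose the current $\nu$ satisfies $|\|s\|_{j,\mu}-\|s\|_{j,\nu}|\le\varepsilon$ for all unit $s\in V_j$. Initially this holds with $\varepsilon=1$. Let $\nu'$ be the next spectrum and $\sigma_a=\|s_a\|_{j,\nu}$. Let $B$ be the Hermitian form $\|\cdot\|_{j,\mu}^2-\|\cdot\|_{j,\nu'}^2$.

Each tested vector has $|B(s)|\le4\gamma(\|s\|_{j,\mu}+\gamma)$. By polarization,
$$|B_{ab}|\le8\gamma(\sigma_a+\sigma_b+\varepsilon+\gamma).$$
For a unit vector $s=\sum c_as_a$ we have $\sum|c_a|\le\sqrt L$. Since the basis diagonalizes the current form, also $\sum|c_a|\sigma_a\le\sqrt L\,\|s\|_{j,\nu}$. With $\Gamma=16\gamma L$, it follows that
$$|B(s)|\le8\gamma L(2\|s\|_{j,\nu}+\varepsilon+\gamma)\le\Gamma(\|s\|_{j,\mu}+2\varepsilon+\gamma).$$
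For nonnegative numbers, $|u^2-v^2|\le\Gamma u+w$ implies $|u-v|\le\Gamma+\sqrt w$. The new error is therefore at most
$$\Gamma+\sqrt{\Gamma(2\varepsilon+\gamma)}\le\varepsilon/2+3\Gamma.$$
After $k$ rounds, using Step 2, all $s\in\mathcal P_{n'}$ satisfy
$$\big|\|s\|_{j,\mu}-\|s\|_{j,\hat\mu}\big|\le\varepsilon_*\|s\|,\qquad\varepsilon_*=3\cdot2^{-k}+6\Gamma.$$

**Step 4: Gluing.** For $q\in\mathcal P_n$, (2.1) gives $c_0\|q\|_\mu^2=(n'+1)\sum_j\|\chi_jq\|_{j,\mu}^2$, and likewise for $\hat\mu$. By the triangle inequality in $\mathbb R^M$,
$$\big(\|q\|_\mu-\|q\|_{\hat\mu}\big)^2\le(n'+1)\varepsilon_*^2\sum_j\|\chi_jq\|^2=(n'+1)(k+1)\varepsilon_*^2\|q\|^2.$$
So $d_n(\mu,\hat\mu)\le\sqrt{2(k+1)}\,\varepsilon_*$. This is at most $\eta$ for suitable $k=O(\log(1/\eta))$ and $\gamma=\Theta(\eta/(L\sqrt k))$. The total cost is $O(k^3L^4\eta^{-2}\log(ML))$, which proves Theorem 1.1. ∎

## 3 Proof of the optimal cost

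Put $\ell_0=\log(1/p)$, $\ell_1=\log(\Delta/\epsilon)$ and $\ell=\ell_0+\ell_1$.

**Theorem 3.1 (Optimal cost, formal version of Theorem 1.2).** *Consider any sequence of parameters with*
$$p\le\tfrac12,\qquad\Delta\to0,\qquad\epsilon/\Delta\to0,\qquad n\Delta=\Theta(\ell),\qquad\log\log(1/\Delta)=o(\ell).$$
*With $\Phi=\Phi_{n\Delta}$,*
$$\log N_{\rm circuit}=\max\{\Phi(\ell_0)+2\ell_1,\ \Phi(\ell)\}+o(\ell),\qquad\log N_{\rm Fourier}=2\Phi(\ell)+o(\ell).$$
*The second formula also holds for Hadamard tests, which return a sign with mean $\operatorname{Re}(e^{i\phi}g_t)$ for chosen $\phi$ and $t\le n$. If $\log(1/\Delta)=o(\ell)$, the first formula also gives the least number of circuits when copies of $\psi$ are free.*

Free copies can simulate reflections about $\psi$ to any accuracy [LMR14], so the last statement covers amplitude amplification.

Define
$$S(a,\rho)=\int_0^\rho\sqrt{\Big(\frac{2a}{\pi s}-1\Big)_+}\,ds.$$
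If $\rho=\frac a\pi(1-\cos\varphi)$ with $\varphi\in[0,\pi]$, then $S=\frac a\pi(\varphi+\sin\varphi)$ and $\partial_aS=\varphi/\pi$. If $\rho\ge2a/\pi$, then $S=a$. Thus $S(\cdot,\rho)$ is increasing, concave and 1-Lipschitz, and its inverse is $\Phi_\rho$.

Both $S$ and $\Phi$ are continuous and jointly homogeneous of degree one. In our regime, changing an argument by $o(\ell)$ therefore changes the value by $o(\ell)$. In this section, $\lesssim$ hides a factor $e^{o(\ell)}$, uniformly over $a=O(\ell)$.

Let $\mathcal E_a$ be the set of entire functions $F$ of exponential type at most 1 with $|F|\le e^a$ on $\mathbb R$ and $|F|\le1$ on $(-\infty,0]$. We prove the next lemma in Section 4.

**Lemma 3.2 (Extremal growth).** *Let $a,\rho>0$.*

*(i) If $\rho\ge2$ and $a=O(\rho)$, every $F\in\mathcal E_a$ has $|F(\rho)|+|F'(\rho)|=O(e^{S(a,\rho)})$.*

*(ii) Some $F\in\mathcal E_a$, real on $\mathbb R$, has $F(\rho)\ge I_0(S(a,\rho))$.*

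Here $I_0(s)=\sum_j(s/2)^{2j}/j!^2$ satisfies $I_0(s)\ge1$ and $I_0(s)=\Omega(e^s/\sqrt{1+s})$.

### 3.1 Upper bounds

**Filters.** Let $n_0$ be the largest even integer with $(1+1/\ell)n_0\le n$. Put $m=\lceil1/\Delta\rceil$ and $S_a=S(a,n\Delta/2)$. For each integer $1\le a=O(\ell)$, we construct a real trigonometric polynomial $q_a$ of degree at most $n_0/2-m$ with
$$q_a(0)=1,\qquad\sup_{[\Delta,\pi]}|q_a|\lesssim e^{-S_a},\qquad\sqrt n\,\|q_a\|\lesssim e^{a-S_a}. \tag{3.1}$$

Put $T=n_0/2-2m-a-1$, so that $T\sim n/2$. Take $F$ from Lemma 3.2(ii) at $\rho=T\Delta$, and set
$$h(x)=F(T(\Delta-x))\operatorname{sinc}(mx)\operatorname{sinc}^{a+1}(x).$$
This function is integrable and has type at most $n_0/2-m$. Its $2\pi$-periodization is thus a trigonometric polynomial of at most that degree. Since $e<\pi$, the periodization differs from $h$ by $O(\Delta)$ on $[-\pi,\pi]$. Moreover,
$$h(0)\ge\max\{1,e^{S_a-o(\ell)}\},\qquad\sup_{[\Delta,\pi]}|h|\le1,\qquad\int h^2\le\pi\Delta e^{2a}.$$
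Dividing the periodization by its value at 0 gives (3.1).

**Parameters.** Fix a small $c>0$ and set
$$a_0=\lceil\Phi(\ell_0)/2\rceil,\qquad A=\lceil\Phi((1+c)\ell)/2\rceil,\qquad\xi=e^{-c\ell}p\epsilon/\Delta,\qquad\eta=\min\{e^{-a_0-\ell_1-c\ell},e^{-A}\}.$$
Then $e^{-2S_{a_0}}\le p$ and $e^{-2S_A}\le\xi$. Since $a-2S_a$ is convex, checking the two endpoints gives
$$\eta e^{a}\le1,\qquad\eta e^{a-2S_a}\le\xi\qquad(a_0\le a\le A). \tag{3.2}$$

Apply Theorem 1.1 with degree $n_0$ and $\delta=1/\ell$. At cost $\lesssim\eta^{-2}$, our estimator selects $\nu\in\mathcal G(p,\Delta)$ with $d_{n_0}(\mu,\nu)\le2\eta$. We show that any two such spectra have $|E_\mu-E_\nu|\le\epsilon$.

By symmetry and translation, assume $E_\mu=0$ and $E_\nu=x_0\ge0$. Call the two ground weights $\mu_0$ and $\nu_0$. All other atoms lie in $[\Delta,\pi]$.

**Isolating the ground atom.** We have $\|q_A\|_\mu\ge\sqrt{\mu_0}$. Both $|\|q_A\|_\mu-\|q_A\|_\nu|$ and $\sup_{[\Delta,\pi]}|q_A|$ are $\lesssim\sqrt\xi$, hence $o(\sqrt p)$. It follows that $x_0<\Delta$ and $\nu_0q_A(x_0)^2\ge\mu_0/2$. Let $s(x)=\sin(mx)$. Then $s(0)=0$ and $s(x_0)\ge x_0/(2\Delta)$, so
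$$\frac{\mu_0x_0}{\Delta}\lesssim\Big|\int sq_A^2\,d(\mu-\nu)\Big|+\xi. \tag{3.3}$$

**Telescoping.** Let $f,h$ be real trigonometric polynomials of degree at most $n_0/2$. Suppose $\sqrt n\|f\|,\sqrt n\|h\|\le X$ and $\|f\|_\mu,\|h\|_\mu\le Y$. Applying the bound on $d_{n_0}$ to $z^{n_0/2}(f\pm h)$ gives
$$\Big|\int fh\,d(\mu-\nu)\Big|=O(\eta XY+\eta^2X^2).$$
Now write
$$sq_A^2=q_{a_0}\cdot sq_{a_0}+\sum_{a=a_0+1}^A(q_a-q_{a-1})\cdot s(q_a+q_{a-1}).$$
Both factors in the $a$th summand vanish at 0. We may therefore take $X\lesssim e^{a-S_a}$ and $Y\lesssim e^{-S_a}$, and by (3.2) the summand contributes $\lesssim\xi$. For the first product, take $X\lesssim e^{a_0}\sqrt{\mu_0}$ and $Y\lesssim\sqrt{\mu_0}$. It contributes $\lesssim\eta e^{a_0}\mu_0\le\xi\mu_0/p$.

There are $O(\ell)$ terms, so (3.3) gives $x_0\lesssim e^{-c\ell}\epsilon$. Eventually $x_0\le\epsilon$. Letting $c\to0$ proves the upper bound for circuits.

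**Fourier samples.** Put $D_\mu(x)=\sum_{|t|\le n}g_te^{-itx}$. Draw $t$ uniformly from $\{-n,\dots,n\}$, obtain a sample $y$ of $g_t=\overline{g_{-t}}$, and average $(2n+1)ye^{-itx}$. A sub-Gaussian bound on a grid of $O(n)$ points, together with Bernstein's inequality, shows that $O(\eta^{-2}\log n)$ samples estimate $D_\mu$ uniformly within $\eta n$, with probability $0.99$. Pairs of Hadamard tests work equally well.

Choose $\nu\in\mathcal G(p,\Delta)$ consistent with this estimate. For every $f$ of degree at most $n$,
$$\Big|\int f\,d(\mu-\nu)\Big|\le\frac{\eta n}{\pi}\int_{-\pi}^{\pi}|f|\,dx.$$
Take $\eta=e^{-2A}$. For $f=q_A^2$ and $f=sq_A^2$, the right side is $\lesssim\xi$. The first choice yields (3.3) as before, and the second then gives $x_0\le\epsilon$. The cost is $\lesssim e^{4A}$, and we again let $c\to0$.

### 3.2 Lower bounds

Let $R=[\Delta+3\epsilon,\pi]$.

**Lemma 3.3.** *Let $n_1\Delta=\Theta(\ell)$ and $0<a=O(\ell)$. There are finitely supported real measures $\sigma$ on $R$ and $\sigma'$ on $\mathbb T$, each of total mass zero, such that*
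$$f(0)-f(3\epsilon)=\int f\,d(\sigma+\sigma')$$
*for all trigonometric polynomials of degree at most $n_1$, and*
$$\|\sigma\|+e^a\|\sigma'\|\lesssim e^{S(a,n_1\Delta)-\ell_1}.$$

*Proof.* Give the real trigonometric polynomials of degree at most $n_1$ the norm $\max\{\sup_R|f|,\,e^{-a}\sup|f|\}$. Let $f$ be in the unit ball, and put $k=\lceil a\rceil=o(n_1)$. Since $|\operatorname{sinc}x|^k\le e^{-a}$ for $x\ge\pi$, the function
$$F(w)=(f\operatorname{sinc}^k)\big(\Delta+3\epsilon-w/(n_1+k)\big)$$
belongs to $\mathcal E_a$.

Points of $[0,3\epsilon]$ correspond to $w\sim n_1\Delta$. On that interval, $\operatorname{sinc}^k\ge e^{-o(\ell)}$ and $|(\operatorname{sinc}^k)'|\le k$. Lemma 3.2(i) therefore gives $|f'|\lesssim n_1e^{S(a,n_1\Delta)}$ there. Since $n_1\epsilon=O(\ell e^{-\ell_1})$, the functional $f\mapsto f(0)-f(3\epsilon)$ has norm $\lesssim e^{S(a,n_1\Delta)-\ell_1}$.

The dual unit ball is the convex hull of the functionals $\pm\delta_x$ for $x\in R$ and $\pm e^{-a}\delta_x$ for $x\in\mathbb T$. This gives $\sigma$ and $\sigma'$. Their masses sum to zero. Moving $\sigma'(\mathbb T)\delta_\pi$ from $\sigma'$ to $\sigma$ makes both masses zero and loses only a constant factor. ∎

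For any finitely supported $\zeta\ge p|\sigma|$ on $R$ of mass $1-p$, put
$$\mu=p\delta_0+\zeta,\qquad\nu=p\delta_{3\epsilon}+\zeta+p\sigma. \tag{3.4}$$
Both belong to $\mathcal G(p,\Delta)$, and an $\epsilon$-accurate estimator distinguishes them. Up to order $n_1$, the Fourier coefficients of $\mu-\nu$ are those of $p\sigma'$.

Fix a small $\delta>0$. Take $n_1=n+2\lceil\delta n\rceil$ and write $\Phi^+=\Phi_{n_1\Delta}$. By Theorem 5.1, distinguishing $\mu$ from $\nu$ with circuits costs $\Omega(\delta^3/b_{n_1}(\mu,\nu)^2)$.

**First pair.** Take $a=\Phi^+((1-\delta)\ell)$. Then $p(\|\sigma\|+e^a\|\sigma'\|)\to0$, so a suitable $\zeta$ exists. Fact A.1(b) gives $b_{n_1}(\mu,\nu)^2\le e^{-a}$. Hence $N_{\rm circuit}=\Omega(\delta^3e^a)$.

Each $g_t$ with $t\le n$ differs by at most $e^{-a}$ between the two spectra. A Fourier sample thus has relative entropy $O(e^{-2a})$. The chain rule and Pinsker's inequality give $N_{\rm Fourier}=\Omega(e^{2a})$.

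For Hadamard tests, let $\zeta$ include mass $1/4$ spread evenly over a fine grid in $[\pi/2,\pi]$. Then $|g_t|$ is bounded away from 1 for $1\le t\le n$, and the same entropy bound holds.

**Second pair.** Take $a=\Phi^+(\ell_0)$ and the corresponding $\sigma,\sigma'$. Apply Lemma 3.3 again, with degree $\lceil n_1/2\rceil$ and parameter $a/2$, to get $\tau,\tau'$. By homogeneity of $S$, there is $\theta=e^{-\ell_1+o(\ell)}$ with
$$p(\|\sigma\|+e^a\|\sigma'\|)\le\theta,\qquad\sqrt p\,(\|\tau\|+e^{a/2}\|\tau'\|)\le\theta.$$
Along any subsequence with $\theta>1/4$ we have $\ell_1=o(\ell)$, and the first pair suffices. Otherwise use (3.4) with
$$\zeta\ge\frac{p|\sigma|+\sqrt p\,|\tau|}{4\theta}.$$
This is possible because the right side has mass at most $1/2$. Define
$$\lambda=\frac{p|\sigma'|+e^{-a/2}\sqrt p\,|\tau'|}{\theta},\qquad\text{so that }\lambda(\mathbb T)\le2e^{-a}.$$

Let $q\in\mathcal P_{n_1}$. The matching of Fourier coefficients gives
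$$\big|\|q\|_\mu^2-\|q\|_\nu^2\big|\le\theta\|q\|_\lambda^2. \tag{3.5}$$
Apply the identity for $\tau,\tau'$ to $z^{-\lceil n_1/2\rceil}q$ and use Cauchy–Schwarz:
$$\sqrt p\,\big||q(0)|-|q(3\epsilon)|\big|\le\sqrt p\int|q|\,d(|\tau|+|\tau'|)\le2\theta\|q\|_\zeta+\theta\|q\|_\lambda.$$
Also $|\|q\|_\zeta-\|q\|_{\zeta+p\sigma}|\le4\theta\|q\|_\zeta$. Adding the two bounds,
$$\big|\|q\|_\mu-\|q\|_\nu\big|\le6\theta\|q\|_\mu+\theta\|q\|_\lambda. \tag{3.6}$$
Use (3.5) when $\|q\|_\mu>\|q\|_\lambda$, and (3.6) otherwise. In both cases $|\|q\|_\mu-\|q\|_\nu|\le7\theta\|q\|_\lambda$. Fact A.1(b) gives $b_{n_1}(\mu,\nu)^2\le98\,\theta^2e^{-a}$. Therefore
$$\log N_{\rm circuit}\ge\Phi^+(\ell_0)+2\ell_1-o(\ell).$$

Letting $\delta\to0$ proves the lower bounds. If $\log(1/\Delta)=o(\ell)$, then $n=e^{o(\ell)}$, and Theorem 5.1(b) gives the statement about free copies. This completes the proof of Theorem 3.1. ∎

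## 4 Extremal band-limited functions

We prove Lemma 3.2. Put $\kappa=a/\pi$.

**Part (i).** On $\Omega=\mathbb C\setminus((-\infty,0]\cup[2\kappa,\infty))$, define
$$u(w)=\operatorname{Re}\int_0^w\sqrt{2\kappa/s-1}\,ds,$$
using the principal square root. This function is harmonic on $\Omega$ and extends continuously to $\mathbb C$. It vanishes on $(-\infty,0]$ and equals $S(a,\rho)$ at each $\rho>0$. In particular it equals $a$ on $[2\kappa,\infty)$. In the upper half-plane the integrand is $-i+i\kappa/s+O(|s|^{-2})$. Hence $u(w)-|\operatorname{Im}w|$ is bounded.

For $F\in\mathcal E_a$, the Phragmén–Lindelöf principle gives $\log|F(w)|\le a+|\operatorname{Im}w|$. So $\log|F|-u$ is subharmonic and bounded above on $\Omega$, and nonpositive on both slits. The extended maximum principle gives $|F|\le e^u$.

On the disc $|w-\rho|\le1$, the integrand has modulus at most $\sqrt{1+4\kappa/\rho}=O(1)$. Thus $u\le S(a,\rho)+O(1)$ there, and Cauchy's estimate finishes the proof.

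**Part (ii).** We use a Coulomb-type wave function, for which $S$ is the classical tunnelling integral:
$$y(\rho)=\frac{\cosh a}{\pi}\int_{\mathbb R}e^{i(\rho\tanh s-2\kappa s)}\operatorname{sech}s\,ds.$$
It is real on $\mathbb R$, has type at most 1, and is bounded on $\mathbb R$ by $\cosh a$. The Fourier transform of $\operatorname{sech}$ gives $y(0)=1$. The $s$-derivative of the integrand integrates to zero, which says
$$\rho y''+y'+(\rho-2\kappa)y=0.$$
For $\rho\le0$, we follow Sonin's monotonicity argument and compute
$$\Big(y^2+\frac{\rho}{\rho-2\kappa}y'^2\Big)'=\frac{2(\kappa-\rho)}{(\rho-2\kappa)^2}\,y'^2\ge0.$$
Hence $y^2\le1$ on $(-\infty,0]$, and $y\in\mathcal E_a$.

On $[0,2\kappa)$, use $s=S(a,\rho)$ as the variable and put $P=\sqrt{\rho(2\kappa-\rho)}$. The equation becomes $(Py_s)_s=Py$, with $Py_s=\rho y'$ vanishing at 0. Thus
$$y(s)=1+\int_0^s\!\!\int_0^t\frac{P(v)}{P(t)}\,y(v)\,dv\,dt.$$
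In particular $y$ has no first zero, so $y\ge1$. The derivative $dP/ds=(\kappa-\rho)/(2\kappa-\rho)$ is decreasing and $P(0)=0$. Therefore $P(v)/P(t)\ge v/t$ for $v\le t$. Iterating the integral equation with this bound gives $y(s)\ge I_0(s)$.

By continuity, this proves (ii) for $\rho\le2\kappa$. For $\rho>2\kappa$, take $F(w)=y(w-\rho+2\kappa)$. ∎

## 5 Bures comparison for quantum circuits

Let $N_n(\mu,\nu)$ be the least cost of a depth-$n$ quantum algorithm that distinguishes all inputs with spectrum $\mu$ from all inputs with spectrum $\nu$, with probability $2/3$.

**Theorem 5.1.** *Let $\delta\in(0,1]$, $n_1=n+2\lceil\delta n\rceil$ and $b=b_{n_1}(\mu,\nu)$.*

*(a) $N_n(\mu,\nu)=\Omega(\delta^3/b^2)$.*

*(b) A distinguishing algorithm of depth $n$ and any finite cost runs $\Omega(1/(n^6b^2))$ circuits.*

A *phase circuit* with $m$ phases has hidden independent variables $x_1,\dots,x_m\sim\mu$. It starts in a known state and alternates known unitaries with at most $n$ queries
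$$\mathcal O=\Pi_0+\sum_{j=1}^m z_j^{\pm1}\Pi_j,\qquad z_j=e^{ix_j}.$$
The $\Pi_j$ are known orthogonal projectors summing to the identity, and each query has a fixed sign. Appendix B proves the following reduction.

**Lemma 5.2.** *Suppose a depth-$n$ algorithm distinguishes $\mu$ from $\nu$. Then some algorithm made of randomized phase circuits, with fresh phases in each circuit, does so with probability at least $0.6$. Its total number of phases and its number of circuits obey the original bounds on copies and circuits.*

*Proof of Theorem 5.1.* Consider one phase circuit, with $n_-$ inverse queries. At each step its state $Q(x_1,\dots,x_m)$ is a unit vector. It is a Laurent polynomial with exponents in $[-n_-,n-n_-]$ in each $z_j$.

**Step 1: A contraction.** By Fact A.1(a), there are vectors $u_t,v_t$, for $0\le t\le n_1$, with the Gram matrices of $(z^t)$ in $L^2(\mu)$ and $L^2(\nu)$, such that
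$$\beta^2:=\sum_t\|u_t-v_t\|^2=(n_1+1)b^2.$$
Let $J_\mu$ and $J_\nu$ be the partial isometries sending $z^t$ to $u_t$ and to $v_t$. Then $W=J_\nu^*J_\mu$ is a contraction from $L^2(\mu)$ to $L^2(\nu)$. With $\varepsilon_t=Wz^t-z^t$,
$$\sum_t\|\varepsilon_t\|_\nu^2\le\beta^2,\qquad\operatorname{Re}\langle z^t,Wz^t\rangle_\nu=1-\tfrac12\|u_t-v_t\|^2.$$

**Step 2: Averaging over shifts.** Put $h=\lceil\delta n\rceil$. Let $(a_s)$ be the law of $n_-$ plus the sum of two independent uniform variables on $\{0,\dots,h-1\}$. Then $a_s\le1/h$ and $\sum_s(a_{s-1}-a_s)^2\le2/h^3$. Define
$$W_s=z^{-s}Wz^s,\qquad\bar W=\sum_sa_sW_s.$$
The operator $\bar W$ is a contraction, and
$$|\langle1,\bar W1\rangle_\nu|\ge1-\beta^2/(2h). \tag{5.1}$$

Let $q=\sum_tq_tz^t$ be vector-valued, with exponents in the range above and norm at most 1 at every point of $\mathbb T$. The differences $a_{s-1}-a_s$ sum to zero, so
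$$(z^{-1}\bar Wz-\bar W)q=\sum_s(a_{s-1}-a_s)\,z^{-s}\sum_tq_t\otimes\varepsilon_{s+t}.$$
The inner sums are distinct Fourier coefficients of the function $y\mapsto q(y)\otimes\sum_t\varepsilon_te^{-ity}$. By Parseval, their squared norms sum to at most $\beta^2$. Cauchy–Schwarz gives
$$\|(\bar Wz-z\bar W)q\|_\nu^2\le2\beta^2/h^3. \tag{5.2}$$
For an inverse query, the same bound follows by applying (5.2) to $z^{-1}q$.

**Step 3: One circuit.** Let $\mathcal W=\bar W^{\otimes m}$ act on the variables of $Q$. It commutes with the known unitaries and projectors. By (5.1), for some unimodular $\omega$, the initial state satisfies $\|\mathcal WQ-\omega Q\|^2\le m\beta^2/h$ in $L^2(\nu^{\otimes m})$.

At a query, $(\mathcal W\mathcal O-\mathcal O\mathcal W)Q$ is a sum of $m$ orthogonal terms, one in the range of each $\Pi_j$. Each obeys (5.2), after we drop the contractions in the other variables and integrate over those variables. The final state therefore satisfies
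$$\|\mathcal WQ-\omega Q\|\le\sqrt m\,\beta\,(h^{-1/2}+\sqrt2\,nh^{-3/2})=:\varepsilon,\qquad\varepsilon^2=O(m\delta^{-3}b^2).$$
Let $\Lambda_o$ be the outcome projectors and $P_\mu,P_\nu$ the outcome laws. Since $\mathcal W$ is a contraction,
$$\sqrt{P_\nu(o)}\le\sqrt{P_\mu(o)}+\|\Lambda_o(\mathcal WQ-\omega Q)\|.$$
Thus $\sum_o(\sqrt{P_\nu(o)}-\sqrt{P_\mu(o)})_+^2\le\varepsilon^2$. Exchanging $\mu$ and $\nu$ and adding gives
$$\sum_o\sqrt{P_\mu(o)P_\nu(o)}\ge1-\varepsilon^2.$$

**Step 4: Adaptivity.** The last sum is jointly concave, so its bound survives randomization. By induction over circuits, the same sum for the full transcript is at least $1-O(N\delta^{-3}b^2)$. Success probability $0.6$ forces it to be at most $\sqrt{0.96}$. This proves (a).

**Step 5: Free copies.** Apply to all $v_t$ a unitary that maps $v_{n_-}$ to $u_{n_-}$ and is within $\beta$ of the identity. Now $\sum_t\|\varepsilon_t\|_\nu^2=O(n^2b^2)$. Take $\bar W=W_{n_-}$. Then $\bar W1=1$, so the initial error is zero for every $m$.

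By Cauchy–Schwarz on the coefficients, the squared error at one query is at most
$$O(n^2b^2)\sum_j\mathbb E\|\Pi_jQ(x^{(j)})\|^2,$$
where $x\sim\mu^{\otimes m}$ and $x^{(j)}$ has its $j$th coordinate replaced by a uniform one.

Let $Q_k$ be the state before query $k$. The hybrid argument of [BBBV97] gives $\|Q(x^{(j)})-Q(x)\|\le2\sum_k\|\Pi_jQ_k(x)\|$. The squares of these bounds sum over $j$ to at most $4n^2$. So the displayed sum is at most $2+8n^2$. Hence $\varepsilon^2=O(n^6b^2)$ for each circuit, and Step 4 proves (b). ∎

## 6 Instance optimality and close eigenvalues

An estimation problem consists of a set $\mathcal M$ of spectra and a map $\Psi$ from $\mathcal M$ to a metric space. Define
$$\omega_{n,N}(\mu)=\sup\{\operatorname{dist}(\Psi(\mu),\Psi(\nu)):\nu\in\mathcal M,\ N_n(\mu,\nu)>N\}.$$
For every error level below $\omega_{n,N}(\mu)/2$, there is a spectrum $\nu\in\mathcal M$ such that no algorithm of depth $n$ and cost $N$ attains that error on both $\mu$ and $\nu$. This holds even for algorithms designed for that one pair.

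**Theorem 6.1 (Instance optimality, formal version of Theorem 1.3).** *Let $1/n\le\delta\le1$. Assume one of the following.*

*(a) Every spectrum in $\mathcal M$ has at most $r$ atoms, and $\Psi$ is arbitrary.*

*(b) $\mathcal M=\mathcal G(p,\Delta)$ and $\Psi(\mu)=E_\mu$, where $\Delta\ge0$ and $1/N\le p\le1/2$. In this case put $r=1$.*

*Then our estimator, at depth $(1+O(\delta))n$ and cost $rN\operatorname{poly}(\delta^{-1},\log(2nrN))$, has error at most $\omega_{n,N}(\mu)$ with probability at least $0.99$, for every $\mu\in\mathcal M$.*

*Proof.* Let $n_1=n+2\lceil\delta n\rceil$. Below, $c$ and $C$ are sufficiently small and sufficiently large constants.

(a) Use Theorem 1.1 with degree $n_1$ and $\eta^2=c\delta^3/(rN)$. The selected $\nu$ has $d_{n_1}(\mu,\nu)\le2\eta$. Fact A.1(c) gives $b_{n_1}(\mu,\nu)^2\le8r\eta^2$. So $N_n(\mu,\nu)>N$ by Theorem 5.1.

(b) Take $k=\lceil C\log(N/\delta)\rceil$ and the corresponding $K,\chi$ from (1.1). Put $h=2\pi/K$. Use Theorem 1.1 with degree $n_2=n_1+2k(K-1)$ and $\eta^2=c\delta^4/(kN)$. The selected $\nu$ has $d_{n_2}(\mu,\nu)\le2\eta$. We construct a spectrum in $\mathcal M$ with ground energy $E_\nu$ that cannot be distinguished from $\mu$ at cost $N$.

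First, $|E_\mu-E_\nu|\le h$. Otherwise translate $\chi^k$ to the lower of the two energies. Its norm is at least $\sqrt p$ under one spectrum and at most $2^{-k}$ under the other. But these norms differ by $O(\eta\sqrt{n/K})=O(\eta\sqrt{k/\delta})$, which contradicts $p\ge1/N$.

Let $I$ be the union of the closed arcs of radius $h$ about $E_\nu$ and $E_\nu+\Delta$. Outside $I$, both spectra are supported in $[E_\nu+\Delta,\pi]$. Let $w$ be the convolution of the indicator of the $h$-neighbourhood of $I$ with the probability kernel $|\chi|^{2k}/\|\chi^k\|^2$. It is a trigonometric polynomial of degree at most $k(K-1)$. Since $\|\chi\|^2=1/K$ and $\|\chi^k\|^2\ge1/(kK)$,
$$0\le w\le1,\qquad\|w\|^2\le8/K,\qquad1-w\le k4^{1-k}\ \text{ on }I.$$

Put $\nu_1=(1-w^2)\mu+w^2\nu$. For $q\in\mathcal P_{n_1}$,
$$\big|\|q\|_\mu-\|q\|_{\nu_1}\big|\le\big|\|wq\|_\mu-\|wq\|_\nu\big|\le2\eta\sqrt{n_2+1}\,\|wq\|.$$
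Fact A.1(b) gives $b_{n_1}(\mu,\nu_1)^2=O(\eta^2k/\delta)$. Let $\nu_2$ equal $\nu$ on $I$ and $\nu_1$ elsewhere. Then $\|\nu_1-\nu_2\|=O(k4^{-k})$, so
$$\beta^2:=b_{n_1}(\mu,\nu_2)^2=O(\eta^2k/\delta+k4^{-k}).$$

The monomial basis in the definition of $b_{n_1}$ shows that $\nu_2$ has mass $1+O(\beta)$. Write $\nu_2=p\delta_{E_\nu}+\zeta$ with $\zeta\ge0$. Since $p\le1/2$, rescaling $\zeta$ by $1+O(\beta)$ gives a spectrum $\nu_3\in\mathcal G(p,\Delta)$ with ground energy $E_\nu$. The rescaling changes each $\|q\|_{\nu_2}$ by $O(\beta)\|q\|_\zeta$, so $b_{n_1}(\mu,\nu_3)=O(\beta)$. Theorem 5.1 gives $N_n(\mu,\nu_3)>N$. Hence $|E_\nu-E_\mu|\le\omega_{n,N}(\mu)$. ∎

*Proof of Theorem 1.4.* Constants may depend on $r$.

**Upper bound.** Use Theorem 1.1 with degree $n_0=\lfloor n/2\rfloor$ and $\delta=1$. Put $T=\lfloor n_0/(2r)\rfloor$. Suppose an atom $y$ of the selected $\nu$ is farther than $\epsilon$ from every atom $y_j$ of $\mu$. With $t_j=\min\{T,\lfloor\pi/\operatorname{dist}(y,y_j)\rfloor\}$, define
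$$q(x)=\frac1T\sum_{t<T}e^{it(x-y)}\prod_j\frac{e^{it_jx}-e^{it_jy_j}}2\in\mathcal P_{n_0}.$$
Then $\|q\|_\mu=0$, $\|q\|\le T^{-1/2}$ and $|q(y)|\ge(T\epsilon/\pi)^r$. This contradicts $d_{n_0}(\mu,\nu)\le2\eta$ when $\eta$ is a small multiple of $(n\epsilon)^r$. The same argument applies with $\mu$ and $\nu$ exchanged.

**Lower bounds.** We may assume that $n\epsilon$ is small. Let $J$ be uniform modulo $2r-1$. Let $\mu$ be the law of $\alpha\cos(2\pi J/(2r-1))$, and let $\nu$ be its reflection. Both have $r$ atoms of weight at least $1/(2r-1)$. For suitable $\alpha=O(\epsilon)$, their supports have Hausdorff distance at least $3\epsilon$.

Their moments up to order $2r-2$ agree, since both match the arcsine law. By Taylor's theorem, the values $g_t$ for $t\le n$ differ by $O((n\epsilon)^{2r-1})$. The entropy argument of Section 3.2 gives the bound for Fourier samples.

Polynomials in $x$ of degree below $r$ have the same inner products under $\mu$ and $\nu$. This identifies $L^2(\mu)$ isometrically with $L^2(\nu)$. Under this identification, the two copies of $e^{itx}$ are within $2(t\alpha)^r/r!$. Fact A.1(a) gives $b_{3n}(\mu,\nu)=O((n\epsilon)^r)$, and Theorem 5.1 gives the bound for circuits. ∎

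## Appendix A. Preliminaries

The formula for $b_n$ defines a pseudometric on finite positive measures.

**Fact A.1.**

(a) For spectra, $(n+1)b_n(\mu,\nu)^2=\min\sum_{t=0}^n\|u_t-v_t\|^2$. The minimum is over families in a common Hilbert space with the Gram matrices of $(z^t)$ in $L^2(\mu)$ and $L^2(\nu)$.

(b) If $\lambda\ge0$ and $|\|q\|_\mu-\|q\|_\nu|\le\|q\|_\lambda$ on $\mathcal P_n$, then $b_n^2\le\lambda(\mathbb T)$. In particular, $b_n^2\le\|\sigma\|$ whenever $\mu-\nu$ and $\sigma$ have the same Fourier coefficients up to order $n$.

(c) If two spectra have at most $r$ atoms each, then $b_n^2\le2r\,d_n^2$.

Part (a) is the equality of the measurement and purification formulas for the Bures distance [FC95, Uhl76]. Part (b) holds because $\sum_j|q_j|^2\equiv n+1$ for every orthonormal basis. For (c), apply those formulas on the sum of the ranges of the two Toeplitz matrices, which has dimension at most $2r$.

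**Fact A.2** [GN96, MW24]. For $K$ a power of two, $K$-point phase estimation can be run with one reusable ancilla and $K-1$ controlled-$U$ gates. For $q\in\mathcal P_m$ with $\sup|q|\le1$, a circuit with one ancilla and $m$ controlled-$U$ gates implements a test that succeeds on a state $\phi$ with probability $\|q(H)\phi\|^2$.

**Fact A.3** [Oka59]. The empirical frequency $\hat P$ of an event of probability $P$ in $m$ independent trials satisfies $\Pr\big[|\sqrt{\hat P}-\sqrt P|>s\big]\le2e^{-ms^2}$.

**Fact A.4** [Mec19, Ch. 5]. Let $f$ be a real function on $U(D)$ that is $L$-Lipschitz in the Frobenius norm. Under Haar measure, $\Pr[|f-\mathbb Ef|>s]\le2e^{-cDs^2/L^2}$ for an absolute constant $c>0$.

## Appendix B. Deferred proof for Section 5

We prove Lemma 5.2. In dimension $D$, let $H_0$ have one eigenvector $e_x$ for each atom $x$ of $\mu$, and eigenvalue $\pi$ on their orthogonal complement. Put $\psi_0=\sum_x\sqrt{\mu\{x\}}\,e_x$. Give the algorithm $(Ge^{iH_0}G^*,G\psi_0)$, with $G$ Haar distributed. Do the same for $\nu$. For the pairs (3.4), the Hamiltonian itself then has a simple ground state and gap at least $\Delta$.

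**Step 1: A fresh $G$ for each circuit.** Let $P_o(G)$ be the outcome probabilities of the first circuit. Let $f_o(G)$ be the probability that the rest of the algorithm accepts after outcome $o$. Replacing the copies and queries one at a time shows that $f_o$ is $O(Nn)$-Lipschitz.

The final state of the first circuit is a polynomial of degree at most $N+2n$ in the entries of $G$ and $\bar G$. It therefore lies in a fixed subspace of dimension at most $D_1=(2D^2+1)^{N+2n}$. Taking traces of the outcome projectors on this subspace gives $\sum_o\sup_GP_o(G)\le D_1$. By Fact A.4,
$$\Big|\mathbb E\sum_oP_o\,(f_o-\mathbb Ef_o)\Big|\le s+2D_1e^{-c'Ds^2/(Nn)^2}.$$
With $s=D^{-1/4}$, this tends to zero uniformly over algorithms. Repeating at most $N$ times, we may give each circuit an independent $G$.

**Step 2: One circuit.** We use the hybrid argument of [BBBV97]. Fix the initial state and an oracle. Alter the oracle on a uniformly random $k$-dimensional subspace of an eigenspace of dimension at least $D/2$. Each state of the unaltered run has expected squared projection at most $2k/D$ on that subspace. So the final state changes by $O(n\sqrt{k/D})$ in expectation.

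Use this first to give each atom $K-1$ further eigenvectors orthogonal to $\psi$, where $K$ is a large integer. The input now has the law of
$$\psi=\sum_x\sum_{k=1}^K\sqrt{\mu\{x\}/K}\;\phi_{x,k},\qquad U\phi_{x,k}=e^{ix}\phi_{x,k},$$
with Haar-random orthonormal $\phi_{x,k}$ and $U=-I$ on their complement.

Multiplying the $\phi_{x,k}$ by independent uniform phases changes neither their law nor $U$. Average $\psi^{\otimes m}$ over these phases, as in the analysis of random phase states [JLS18]. The result is the following mixture: draw $m$ independent labels $(x,k)$ with probabilities $\mu\{x\}/K$, and supply the normalized symmetrization of the corresponding vectors.

The labels are distinct except with probability at most $m^2/K$. In that case, call the drawn vectors $\phi_1,\dots,\phi_m$ and their energies $x_1,\dots,x_m$. The undrawn vectors are uniformly random in the orthogonal complement. A second use of the hybrid argument replaces the oracle by
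$$-I+\sum_{j=1}^m(e^{ix_j}+1)\phi_j\phi_j^*.$$
The frame $(\phi_j)$ is Haar distributed and independent of the energies. The energies are independent with law $\mu$, up to total variation $O(m^2/K)$. For a fixed frame this is a phase circuit, and its description does not depend on $\mu$.

Choose $K$ large and then $D$ large. The total change in acceptance probability is then below $1/15$ under both hypotheses. ∎
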